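\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainstar}{Main Theorem$^*$}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{\operatorname{inv}}

\title{Self-intersections in combinatorial topology: the asymptotic count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20, secondary 60F10, 05A16}
\keywords{closed curves, surfaces, self-intersection, sharp large deviations, frieze patterns}

\begin{document}

\begin{abstract}
Free homotopy classes of oriented closed curves on an orientable surface with boundary correspond to reduced cyclic words. We give an asymptotic formula for the number of classes with $n$ letters and exactly $k$ self-intersections, valid whenever $x=k/n^2$ stays away from the two ends of its range. The number is asymptotic to $D(x)n^{-5/2}e^{ns(x)}$, where $s$ depends only on the Euler characteristic and is given explicitly in terms of Chebyshev polynomials. The Gaussian law of Chas and Lalley is the second order expansion of $s$ at its maximum.
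\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a compact, connected, orientable surface with boundary and with Euler characteristic $\chi<0$. It can be cut into a polygon along $r=1-\chi$ disjoint arcs, and the loops dual to these arcs freely generate $\pi_1(\Sigma)$. Free homotopy classes of oriented closed curves are then reduced cyclic words. Write $\mathcal F_n$ for the set of such words with $n$ letters, and $\iota(\alpha)$ for the least number of double points of a generic curve in the class $\alpha$. How many classes have a given length and a given self-intersection number? That is, how large is
\[
A(n,k)=\#\{\alpha\in\mathcal F_n:\iota(\alpha)=k\}\,?
\]

Chas and Lalley \cite{CL} proved that the histogram $k\mapsto A(n,k)$, centered at $\kappa n^2$ and scaled by $\sigma n^{3/2}$, converges weakly to the standard Gaussian law, where
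\begin{equation}\label{eq:CL}
\kappa=\frac{\chi}{3(2\chi-1)},\qquad
\sigma^2=\frac{2\chi(2\chi^2-2\chi+1)}{45(2\chi-1)^2(\chi-1)}.
\end{equation}
The histogram has order $n^2$ bars, so this describes sums of bars in a vanishing fraction of its range. We determine the height of each bar, throughout the interior of the range.

Let $T_j,U_j$ be the Chebyshev polynomials: $T_j(\cos\delta)=\cos j\delta$ and $U_{j-1}(\cos\delta)=\sin j\delta/\sin\delta$. For $\tau\in\R$ let $\xi(\tau)$ be the unique solution of
\begin{equation}\label{eq:xi}
\frac{T_r(\xi)}{T_{r-1}(\xi)}=e^{\tau/2r},\qquad \xi>\cos\frac{\pi}{2r},
\end{equation}
and set
\begin{equation}\label{eq:Lambda}
\Lambda(\tau)=\int_0^1\log U_{2r-2}\bigl(\xi(u\tau)\bigr)\,du,\qquad
s(x)=\inf_{\tau\in\R}\bigl(\Lambda(\tau)-\tau x\bigr),\qquad x_*=\frac{r-1}{2r}.
\end{equation}

\begin{main}
There is a positive continuous function $D$ on $(0,x_*)$ such that, as $n\to\infty$,
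\[
A(n,k)\sim D(k/n^2)\,n^{-5/2}\,e^{\,n\,s(k/n^2)},
\]
uniformly over integers $k$ for which $k/n^2$ lies in a fixed compact subset of $(0,x_*)$.
\end{main}

For the pair of pants and the one-holed torus, $r=2$ and
\[
U_2(\xi(\tau))=1+\tfrac12v\bigl(v+\sqrt{v^2+8}\bigr),\qquad v=e^{\tau/4}.
\]
The interval $(0,x_*)$ cannot be enlarged, since $\iota\le(x_*+o(1))n^2$ on $\mathcal F_n$ (see section \ref{sec:strategy}). We make no assertion when $k/n^2$ tends to an endpoint. The amplitude $D$ is given in \eqref{eq:D} in terms of a finite determinant and an exponentially convergent series.

Earlier work on this question is of three kinds. At the center of the distribution, Wroten \cite{W} extended the theorem of \cite{CL} to closed surfaces, and Lalley \cite{L} treated sampling by geometric length. At the extremes there are exact results for $r=2$: see \cite{CP1,CP2} for the largest value of $\iota$, \cite{CMP} for nearly simple curves on the pair of pants, and \cite{BFL} for curves of a fixed type on the one-holed torus. In between, for hyperbolic length, there are bounds of Sapir \cite{S}, Torkaman \cite{T} and Parlier \cite{P}. The best of these, in \cite{P}, place the exponential growth rate of curves of length $L$ with at most $xL^2$ double points between two multiples of $\sqrt x$ as $x\to0$. An abstract large deviation principle can be deduced from the continuity of the intersection form \cite{Bon}, but its rate is the value of an infinite-dimensional variational problem. We know of no earlier evaluation of this rate at an interior point other than the typical one.

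The reason that the problem can be solved is as follows. Weight each curve by $q^{\iota}$ with $q=e^{\tau/n}$, which makes a chosen value of $k/n^2$ typical. If curves are allowed to have several components, then the crossings between strands that run parallel for a while can be summed out exactly. What remains is a finite-dimensional problem about the numbers of chords joining the sides of the polygon. Its critical point equations are those of a frieze pattern. They reduce to a linear recurrence, which produces the Chebyshev polynomials. The rest of the work is to return to connected curves and to isolate a single value of $k$, without losing more than a factor $1+o(1)$.

In probabilistic terms, the theorem gives the tails of the distribution and the scale at which the Gaussian approximation breaks down.

\begin{mainstar}
Let $N_n=\iota(\alpha)$ for a uniformly chosen $\alpha\in\mathcal F_n$, and let $I(x)=\log(2r-1)-s(x)$.
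\begin{enumerate}
\item[(a)] If $\kappa<x<x_*$ then
\[
P\{N_n\ge xn^2\}\sim\frac{D(x)}{|I'(x)|\sqrt n}\,e^{-nI(x)}.
\]
The same formula holds for $P\{N_n\le xn^2\}$ if $0<x<\kappa$.
\item[(b)] If $(k-\kappa n^2)/n^{5/3}\to t\in\R$ then
\[
P\{N_n=k\}\sim\frac{1}{\sqrt{2\pi\sigma^2n^3}}\exp\left\{-\frac{(k-\kappa n^2)^2}{2\sigma^2n^3}+\frac{\Lambda'''(0)}{6\sigma^6}\,t^3\right\},
\]
and $\Lambda'''(0)>0$.
\end{enumerate}
\end{mainstar}

\section{Combinatorics of Crossings}\label{sec:comb}

There are $g=2r\ge4$ \emph{letters}, the generators and their inverses. A bar denotes inversion. Label the cut sides of the polygon by letters, so that a curve reading $a$ leaves through side $a$ and returns through side $\bar a$. Following \cite{CL}, a \emph{string} is a nonempty reduced word, a string is \emph{joinable} if it is cyclically reduced, and a \emph{necklace} is a reduced cyclic word. Let $\mathcal J_n$ be the set of joinable strings of length $n$.

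No string equals its inverse. A \emph{block} is a string taken up to inversion. The block $ab$ corresponds to the chord $\{\bar a,b\}$ of the polygon. Two blocks of length $2$ are \emph{linked} if their chords end on four distinct sides and these ends alternate around the polygon. Next, regard a string $u$ as a path in the Cayley tree, embedded in the universal cover of $\Sigma$. The $g-1$ letters that can precede $u$ are ordered from left to right, as seen by someone walking along $u$, and so are the $g-1$ letters that can follow it. Two blocks of length at least $3$ are \emph{linked} if they can be written as $aub$ and $a'ub'$ with $a<a'$ and $b>b'$. Each block is linked to at most $g^2$ others.

A \emph{multicurve} $\gamma$ is a finite formal sum, with positive integer coefficients, of primitive necklaces taken up to inversion. Its length $|\gamma|$ is defined additively. Let $n_w(\gamma)$ be the number of occurrences of the block $w$ in $\gamma$: the number of positions, with multiplicity, from which $w$ or $\bar w$ is read when each necklace is repeated periodically. Define
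\begin{equation}\label{eq:N}
N(\gamma)=\sum_{\{w,w'\}\text{ linked}}n_w(\gamma)\,n_{w'}(\gamma).
\end{equation}
Thus $N$ counts \emph{crossings}, by which we mean unordered pairs of occurrences of linked blocks. The sum is finite, because sequences of periods $p$ and $p'$ that agree in $p+p'$ consecutive places agree everywhere (the Fine--Wilf theorem). A joinable string $\alpha=\beta^p$, with $\beta$ primitive, determines the multicurve $p\beta$, and we put $N(\alpha)=N(p\beta)$.

\begin{proposition}[\cite{CoLu,C}; for powers, \cite{GS}]\label{prop:chas}
If $\alpha$ is the $p$th power of a primitive necklace, then $\iota(\alpha)=N(\alpha)+p-1$.
\end{proposition}

Let $\ell=(\ell_1,\dots,\ell_J)$ be a composition of $n$. A \emph{configuration of type $\ell$} is a word $\alpha_1\cdots\alpha_n$ whose consecutive pieces of lengths $\ell_1,\dots,\ell_J$ are joinable strings. Closing up each piece gives a multicurve. For any function $\Psi$ of multicurves,
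\begin{equation}\label{eq:cycle}
\sum_{|\gamma|=n}\Psi(\gamma)=\sum_\ell c_\ell\sum_{\alpha\text{ of type }\ell}\Psi(\alpha),
\qquad c_\ell=\frac1{J!}\prod_{j=1}^J\frac1{2\ell_j}.
\end{equation}
This is the formal identity $\prod_\beta(1-X_\beta)^{-1}=\exp\sum_{\beta,p}X_\beta^p/p$. Indeed, no necklace equals its inverse, so $p\beta$ comes from exactly $2|\beta|$ joinable strings.

\begin{lemma}\label{lem:lip}
In a configuration of length $n$, at most $8n$ crossings involve a given position. Hence changing the letters in a set $S$ of positions changes $N$ by at most $8n|S|$. The same holds if the type is also changed between $\ell$ and $(n)$, provided $S$ contains the last position of every piece.
\end{lemma}

\begin{proof}
At most $2n$ crossings of length $2$ involve the position $p$. A longer crossing is determined by the position aligned with $p$, the relative orientation, and whether $p$ is the first, the last or an interior letter. This gives at most $6n$ more. Crossings that avoid $S$ are common to the two configurations.
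\end{proof}

\begin{lemma}\label{lem:parity}
On primitive joinable strings, $(-1)^{N(\alpha)}$ is a fixed finite linear combination of cyclic products $\prod_p\epsilon(\alpha_p,\alpha_{p+1})$, with $\epsilon$ taking values $\pm1$. Each of these products changes sign when a substring $ab\bar a$ is replaced by $a\bar b\bar a$.
\end{lemma}

\begin{proof}
Draw $\alpha$ as a hyperbolic geodesic, with geodesic cutting arcs that miss its double points. It becomes a system of $n$ chords with $N(\alpha)$ crossing pairs. Number the $2n$ endpoints around the polygon, starting from a corner, and let $e_1,\dots,e_{2n}$ be the order in which they are visited.

The sign of the permutation $e_1e_2\cdots e_{2n}$ is $-1$ to the number of crossings plus the number of decreasing pairs of the matching $(e_1e_2)(e_3e_4)\cdots$. Apply this both to the chords and to the gluing matching $(e_2e_3)\cdots(e_{2n}e_1)$. The two permutations have opposite signs. The gluing matching has $\sum n_an_b$ crossings, the sum being over pairs of generators whose sides alternate. Put $o(a,b)=1$ if side $a$ comes before side $b$, and $o(a,b)=-1$ otherwise. Then
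\[
(-1)^{N(\alpha)}=-(-1)^{\sum n_an_b}\prod_p o(\alpha_p,\bar\alpha_p)\,o(\bar\alpha_p,\alpha_{p+1}).
\]
Now expand $(-1)^{\sum n_an_b}$ in characters of $(n_a)\in(\Z/2)^r$. The stated replacement preserves every $n_a$ and the product $o(\bar a,b)o(\bar b,\bar a)$, and it reverses $o(b,\bar b)$.
\end{proof}

\section{Proof of the Main Theorem: Strategy}\label{sec:strategy}

From now on $\tau$ ranges over a fixed compact interval, and all estimates in $n$ are uniform in $\tau$. Positive constants $c,C$ may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. Set
\[
k=n^2\Lambda'(\tau),\qquad m=\lceil\log^3n\rceil,\qquad W=nm^3.
\]
For a bounded function $f$ on $\R$ define
\[
M_n[f]=\sum_{|\gamma|=n}e^{\tau N(\gamma)/n}f\Bigl(\frac{N(\gamma)-k}{W}\Bigr),
\]
and let $Z_\ell[f]$ be the same sum over configurations of type $\ell$. We omit $[f]$ when $f=1$. Let $P_\ell$ be the probability measure $e^{\tau N/n}/Z_\ell$ on configurations of type $\ell$. When $\ell=(n)$ the configurations are the joinable strings, and we write $Z_n$ and $P_n$. A \emph{random multicurve} has the law $e^{\tau N/n}/M_n$.

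The proof rests on three propositions, proved in sections \ref{sec:multi}, \ref{sec:compare} and \ref{sec:fourier} respectively.

\begin{proposition}\label{prop:multi}
The function $\Lambda$ is real analytic, $\Lambda''>0$, and $\Lambda'$ maps $\R$ onto $(0,x_*)$. There is a positive continuous function $b$ with $M_n\sim b(\tau)n^{-1/2}e^{n\Lambda(\tau)}$. If $f$ is continuous and integrable and its Fourier transform has compact support, then
\[
\frac{M_n[f]}{M_n}=\frac{W}{n^{3/2}}\left(\frac{\int f}{\sqrt{2\pi\Lambda''(\tau)}}+o(1)\right).
\]
\end{proposition}

\begin{proposition}\label{prop:compare}
There is a positive continuous function $\zeta$ such that, for every bounded positive $f$ with $f'/f$ bounded,
\[
M_n[f]=(1+o(1))\frac{\zeta(\tau)}{\sqrt{\pi n}}\,Z_n[f]
\]
up to a negligible multiple of $M_n$. Moreover, the $P_n$-probability of the proper powers is negligible.
\end{proposition}

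\begin{proposition}\label{prop:fourier}
$E_{P_n}e^{i\theta N}$ is negligible, uniformly for $1/W\le|\theta|\le\pi$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
Given the integer $k$, put $x=k/n^2$ and choose $\tau$ with $\Lambda'(\tau)=x$. Then $s(x)=\Lambda(\tau)-\tau x$. Let $f$ be a real Schwartz function whose Fourier transform has compact support and equals $1$ on $[-1,1]$. By Fourier inversion and Proposition \ref{prop:fourier},
\[
P_n\{N=k\}-\frac{Z_n[f]}{WZ_n}\quad\text{is negligible.}
\]
The function $f_0(t)=t^{-2}\sin^2t+(t+\pi/2)^{-2}\cos^2t$ has compactly supported Fourier transform, is comparable to $(1+t^2)^{-1}$, and has $f_0'/f_0$ bounded. For large $C$ the same is true of $f+Cf_0$. Apply Propositions \ref{prop:multi} and \ref{prop:compare} to $f+Cf_0$ and to $Cf_0$, and subtract. Since $\int f=1$, and $Z_n\le 2nM_n$ by \eqref{eq:cycle}, we obtain
\begin{equation}\label{eq:D}
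Z_nP_n\{N=k\}\sim D(x)\,n^{-3/2}e^{n\Lambda(\tau)},\qquad
D(x):=\frac{b(\tau)}{\zeta(\tau)\sqrt{2\Lambda''(\tau)}}.
\end{equation}
The left side is $e^{\tau k/n}$ times the number of joinable strings with $N=k$. Proper powers have negligible probability and satisfy $|\iota-N|\le n$, so they affect neither this count nor the count with $\iota=k$. Finally, each primitive necklace comes from $n$ joinable strings.
\end{proof}

Note also that $e^{\tau N(\alpha)/n}\le M_n$ for each $\alpha\in\mathcal J_n$. So $N(\alpha)/n^2\le\Lambda(\tau)/\tau+o(1)$ for every $\tau>0$, and letting $\tau\to\infty$ gives $\iota\le(x_*+o(1))n^2$.

\section{Random Multicurves}\label{sec:multi}

\subsection{Summing out the long crossings}
For the $q$-factorials $[j]!$ see the Appendix. A \emph{count system of level $h\ge2$} assigns a nonnegative integer $n_w=n_{\bar w}$ to each string of length at most $h$, so that $n_u=\sum_an_{au}=\sum_bn_{ub}$ when $|u|<h$. Its length $n$ is the sum of the counts of the blocks of length $1$. Let $N_h$ be the part of \eqref{eq:N} coming from blocks of length at most $h$. The next lemma treats crossings as inversions; a related encoding is used in \cite{P} to obtain upper bounds.

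\begin{lemma}\label{lem:product}
The sum of $q^{N(\gamma)}$ over the multicurves with a given count system of level $h$ is
\begin{equation}\label{eq:product}
q^{N_h}\prod_{|u|=h-1}[n_u]!\Big/\prod_{|w|=h}[n_w]!,
\end{equation}
where the products are over blocks.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and use downward induction on $h$. Call a string positive if its count is positive. The number of positive strings of length $j$ is nondecreasing in $j$ and at most $2n$. If $h>2n$, it is therefore the same for $j$ and $j+1$, for some $j<h$. Every positive string of length between $j$ and $h-1$ then has exactly one positive extension on each side, with the same count. Extending on the right and deleting the first letter permutes the positive strings of length $j$. The cycles spell primitive necklaces and come in inverse pairs. Taking one from each pair, with its count as multiplicity, gives the unique multicurve with these counts. It has no crossing longer than $h$, and the quotient in \eqref{eq:product} is $1$.

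Now assume the lemma at level $h+1$. Choose a string $u$ in each block of length $h-1$. To extend a system of level $h$ is to choose, independently for each $u$, a table $t^u=(n_{aub})_{a,b}$ with row sums $n_{au}$ and column sums $n_{ub}$. By the definition of linking, $N_{h+1}=N_h+\sum_u\inv t^u$. By \eqref{eq:table}, the sum over all extensions is
\[
q^{N_h}\prod_{|w|=h}[n_w]!\;\prod_u\frac{[n_u]!}{\prod_a[n_{au}]!\prod_b[n_{ub}]!}.
\]
Each block of length $h$ appears exactly twice in the denominators, once for each of its ends. This gives \eqref{eq:product}.
\end{proof}

\subsection{The variational problem}
Take $h=2$ and $q=e^{\tau/n}$. Number the sides of the polygon cyclically by $i\in\Z/g$, and let $\bar\imath$ be the side glued to $i$. Let $ny_{ij}$ be the count of the chord $\{i,j\}$, and put $y_i=\sum_{j\neq i}y_{ij}$. The count systems of level $2$ and length $n$ are the integer points of $n\Pi$, where
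\[
\Pi=\Bigl\{y\ge0:\ \sum_{\{i,j\}}y_{ij}=1,\ \ y_i=y_{\bar\imath}\text{ for all }i\Bigr\},\qquad \dim\Pi=\binom g2-r-1 .
\]
Put $\psi(z)=\log((e^z-1)/z)$, and let $Q(y)$ be the sum of $y_{ij}y_{i'j'}$ over linked pairs of chords. Define
\[
G(y)=\int_0^y\bigl(\log u+\psi(\tau u)\bigr)du,\qquad
F(y,\tau)=\tau Q(y)+\frac12\sum_iG(y_i)-\sum_{\{i,j\}}G(y_{ij}).
\]
Thus $e^{G'(y)}=(e^{\tau y}-1)/\tau$ and $G''>\max(\tau,0)$. Write $\Phi_n(y,\tau)$ for \eqref{eq:product}. Since $[j]=j\exp(\psi(\tau j/n)-\psi(\tau/n))$, the formulas of Stirling and Euler--Maclaurin give $\Phi_n=e^{nF+O(\log n)}$ on $\Pi$. On compact subsets of the relative interior they give
\begin{equation}\label{eq:stirling}
\Phi_n(y,\tau)\sim(2\pi n)^{-(\dim\Pi+1)/2}\,a(y,\tau)\,e^{nF(y,\tau)},\qquad
\log a=\frac14\sum_iG'(y_i)-\frac12\sum_{\{i,j\}}G'(y_{ij}).
\end{equation}

\begin{lemma}\label{lem:max}
For every real $\tau$, the function $F(\cdot,\tau)$ has a unique maximizer $y(\tau)$ on $\Pi$. It is an interior point, the Hessian along $\Pi$ is negative definite there, and $F(y(\tau),\tau)=\Lambda(\tau)$.
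\end{lemma}

Equation \eqref{eq:frieze} below is a discrete form of the Liouville equation that Starr \cite{St} found for Mallows permutations. Its linearization is the classical one for Coxeter's friezes \cite{Cox}.

\begin{proof}
\emph{Step 1: maximizers are interior.} Let $y$ be a boundary point and $y^\circ$ an interior point. Replacing $y$ by $(1-\varepsilon)y+\varepsilon y^\circ$ changes $F$ by
\[
\Bigl(\sum_{y_{ij}=0}y^\circ_{ij}-\frac12\sum_{y_i=0}y^\circ_i\Bigr)\varepsilon\log\frac1\varepsilon+O(\varepsilon).
\]
Call side $i$ empty if $y_i=0$. A vanishing chord with $e$ ends on empty sides contributes $(1-e/2)y^\circ_{ij}$ to the bracket. Some vanishing chord has $e\le1$, since not all sides are empty. So the bracket is positive.

If $\tau=0$, the Hessian is $-\frac12\sum_i\bigl(\sum_j\dot y_{ij}^2/y_{ij}-\dot y_i^2/y_i\bigr)$. By Cauchy--Schwarz it is negative unless $\dot y$ is proportional to $y$. So $F$ is strictly concave inside $\Pi$. The uniform point is critical, and there $F=\log(g-1)=\Lambda(0)$. In Steps 2--5 we assume $\tau\ne0$.

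\emph{Step 2: the critical point equations.} Let $X_{ij}=\partial Q/\partial y_{ij}$ be the mass of the chords linked to $\{i,j\}$. At an interior critical point there are positive multipliers $z,z_i$, with $z_iz_{\bar\imath}=z^2$, such that
\begin{equation}\label{eq:lagrange}
\tau X_{ij}+\tfrac12G'(y_i)+\tfrac12G'(y_j)-G'(y_{ij})=-\tfrac12\log(z_iz_j).
\end{equation}
Sum this over the $g$ chords $\{i,i+1\}$. These have $X_{ij}=0$, and $G'$ is increasing, so $z<1$.

For integers $i\le j\le i+g$, let $d_{ij}$ be the mass of the chords with exactly one end among the sides $i,\dots,j-1$, and put $\lambda_{ij}=e^{-\tau d_{ij}/2}$. Then $\lambda_{ii}=1$ and $\lambda_{ij}=\lambda_{j,i+g}$. For $i<j<i+g$, sorting the chords by their ends gives
\[
d_{ij}+d_{i+1,j+1}=2X_{ij}+y_i+y_j,\qquad d_{i+1,j}+d_{i,j+1}=2X_{ij}+y_i+y_j-2y_{ij}.
\]
In particular $\lambda$ determines $y$. With $v_i=\sqrt{z_i(1-e^{-\tau y_i})/\tau}$, equation \eqref{eq:lagrange} becomes
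\begin{equation}\label{eq:frieze}
\lambda_{i+1,j}\lambda_{i,j+1}-\lambda_{ij}\lambda_{i+1,j+1}=\tau v_iv_j\qquad(i<j<i+g).
\end{equation}

\emph{Step 3: a conserved quantity.} Divide \eqref{eq:frieze} by $v_j$ and compare with the same equation for $j-1$. This shows that
\begin{equation}\label{eq:rec}
\frac{\lambda_{i,j+1}}{v_j}+\frac{\lambda_{i,j-1}}{v_{j-1}}=\beta_j\lambda_{ij}\qquad(i<j<i+g),
\end{equation}
where $\beta_j$ does not depend on $i$ and has period $g$. Let $f_i$ be the solution of this recurrence on $\Z$ with $f_i(j)=\lambda_{ij}$ for $i\le j\le i+g$. The Wronskian
\[
\bigl(f_{i+1}(j)f_i(j+1)-f_i(j)f_{i+1}(j+1)\bigr)/v_j
\]
is independent of $j$, so it equals $\tau v_i$ for all $j$. Put $l=\lambda_{i,i+1}=e^{-\tau y_i/2}$. Taking $j=i$ and $j=i+g$ gives
\[
f_{i+1}(i)=f_i(i+g+1)=l',\qquad\text{where}\quad ll'-1=\tau v_i^2=z_i(1-l^2).
\]
Consider the period map, which takes the values of a solution at $(i,i+1)$ to its values at $(i+g,i+g+1)$. It sends $(1,l)$ to $(1,l')$ and $(l',1)$ to $(l,1)$. Its trace is therefore
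\[
2+\frac{(l'-l)^2}{ll'-1}=2+\bigl(z_i+2+z_i^{-1}\bigr)\bigl(e^{\tau y_i}-1\bigr).
\]
The period maps for different $i$ are conjugate, so this number does not depend on $i$.

\emph{Step 4: uniqueness.} Since $y_i=y_{\bar\imath}$, Step 3 gives $(z_i-z_{\bar\imath})(1-z^{-2})=0$. As $z<1$, every $z_i$ equals $z$. By Step 3 again, every $y_i$ equals $1/r$. Now \eqref{eq:frieze} shows, by induction on $j-i$, that $\lambda_{ij}=\lambda_{j-i}$ depends only on $j-i$. By \eqref{eq:rec} there is a number $\xi$ with $\lambda_{j+1}+\lambda_{j-1}=2\xi\lambda_j$ for $0<j<g$. Since $\lambda_j=\lambda_{g-j}$ and $\lambda_0=1$,
\[
\lambda_j=T_{|r-j|}(\xi)/T_r(\xi).
\]
The numbers $T_j(\xi)=\lambda_{r-j}/\lambda_r$, $j\le r$, are positive, which forces $\xi>\cos(\pi/2r)$. The condition $\lambda_1=e^{-\tau/2r}$ is \eqref{eq:xi}. The ratios $R_j=T_j/T_{j-1}$ satisfy $R_1=\xi$ and $R_{j+1}=2\xi-1/R_j$. Hence $R_r$ has positive derivative on $(\cos(\pi/2r),\infty)$, and it maps this interval onto $(0,\infty)$. So $\xi=\xi(\tau)$, and the critical point is unique. From \eqref{eq:frieze} we also get
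\begin{equation}\label{eq:z}
\frac1z=\frac{1-\lambda_1^2}{\lambda_2-\lambda_1^2}=\frac{T_r^2-T_{r-1}^2}{T_rT_{r-2}-T_{r-1}^2}=U_{2r-2}(\xi).
\end{equation}

\emph{Step 5: nondegeneracy.} Let $\dot y$ be a null vector of the Hessian along $\Pi$. Then $y+\varepsilon\dot y$, with suitably perturbed multipliers, solves \eqref{eq:lagrange} over the ring $\R[\varepsilon]/(\varepsilon^2)$. In Steps 2--4 we divided only by nonzero quantities and inverted only functions with nonzero derivative. Those steps therefore apply over this ring, and they give $y+\varepsilon\dot y=y$.

\emph{Step 6: the value.} By the implicit function theorem, $y(\tau)$ and $V(\tau)=F(y(\tau),\tau)$ are analytic on $\R$, and $V'=F_\tau$. Differentiating the identity $F(ty,\tau/t)=tF(y,\tau)$ at $t=1$ gives $F+\tau F_\tau=y\cdot\nabla_yF$. At $y(\tau)$ the right side is $-\log z$, by \eqref{eq:lagrange}. So $(\tau V)'=\log U_{2r-2}(\xi(\tau))$ by \eqref{eq:z}, and $V=\Lambda$.
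\end{proof}

\subsection{Proof of Proposition \ref{prop:multi}}
The function
\[
u^2\psi''(\tau u)=\frac1{\tau^2}\Bigl(1-\frac{(\tau u/2)^2}{\sinh^2(\tau u/2)}\Bigr),
\]
read as $u^2/12$ if $\tau=0$, is strictly increasing in $u>0$. Its integral $\partial_\tau^2G$ is therefore strictly superadditive. Since $y_i=\sum_jy_{ij}$, it follows that $F_{\tau\tau}>0$ inside $\Pi$. Hence $\Lambda''=F_{\tau\tau}-F_{\tau y}F_{yy}^{-1}F_{y\tau}>0$.

As $\tau\to-\infty$ we have $\xi\to\cos(\pi/2r)$ and $U_{2r-2}(\xi)\to1$, so $\Lambda(\tau)\to0$. As $\tau\to\infty$ we have $\tau=2r\log2\xi+o(1)$ and $\log U_{2r-2}(\xi)=(2r-2)\log2\xi+o(1)$, so $\Lambda(\tau)=x_*\tau+o(1)$. Thus $\Lambda'$ has range $(0,x_*)$.

The integer points of the affine span of $n\Pi$ form a coset of a lattice that does not depend on $n$. Laplace's method, with \eqref{eq:stirling} and Lemma \ref{lem:max}, gives $M_n\sim b(\tau)n^{-1/2}e^{n\Lambda(\tau)}$, where
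\[
b(\tau)=a(y(\tau),\tau)\,\bigl(2\pi\det(-F_{yy})\bigr)^{-1/2}
\]
and the Hessian at $y(\tau)$ is computed in a basis of that lattice.

Compare this formula at $\tau$ and at $\tau+t/\sqrt n$. It shows that, for a random multicurve, $(N-k)/n^{3/2}$ has moment generating function $e^{\Lambda''(\tau)t^2/2}+o(1)$, and so is asymptotically normal. For $y$ near $y(\tau)$ and small real $t$,
\[
\log\left|\frac{\Phi_n(y,\tau+it)}{\Phi_n(y,\tau)}\right|=n\operatorname{Re}\bigl(F(y,\tau+it)-F(y,\tau)\bigr)+O(1)\le C-cnt^2,
\]
because $F_{\tau\tau}>0$. The other $y$ have exponentially small total probability. Hence
\[
|Ee^{i\theta N}|\le Ce^{-cn^3\theta^2}+Ce^{-cn}\qquad(|\theta|\le c/n).
\]
The Fourier inversion formula for $M_n[f]/M_n$ involves only $|\theta|\le C/W=o(1/n)$. The last assertion of the proposition follows by dominated convergence. \qed

\subsection{A law of large numbers}

\begin{lemma}\label{lem:lln}
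For each block $w$ there is a number $\mu_\tau(w)$, continuous in $\tau$, with the following property. For every $\varepsilon>0$, a random multicurve has $|n_w/n-\mu_\tau(w)|\le\varepsilon$ except with exponentially small probability.
\end{lemma}

\begin{proof}
For $|w|\le2$ this follows from Lemma \ref{lem:max}. Condition on the count system of level $h$. By Lemma \ref{lem:product}, each table $t^u$ has law proportional to $q^{\inv t}/\prod[t_{ab}]!$. By \eqref{eq:coset}, this is the law of the table of a permutation chosen with weight $q^{\inv}$. Merging consecutive rows or columns therefore gives a law of the same form. Every entry is an alternating sum of corner sums, so it suffices to treat $2\times2$ tables, as in \cite{SW}.

Write the entries of such a table as $n$ times $t,\ y_1-t,\ y_2-t,\ y_3+t$, where $y_1,y_2,y_3$ are fixed by the margins. Up to normalization and factors $n^{O(1)}$, the probability of $t$ is the exponential of $n$ times
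\[
\tau(y_1-t)(y_2-t)-G(t)-G(y_1-t)-G(y_2-t)-G(y_3+t).
\]
This is strictly concave in $t$, because $G''>\max(\tau,0)$. Its maximizer is thus unique and depends continuously on $\tau$ and the margins, and $t$ concentrates there exponentially. Induction on $h$ completes the proof.
\end{proof}

\section{From Random Multicurves to Random Joinable Strings}\label{sec:compare}

\subsection{Typical configurations}
Between any two letters one can insert at least $g-2\ge2$ letters that cancel with neither. So a configuration of type $\ell$ can be turned into one of type $(n)$, and conversely, by changing the last letter of each piece. Lemma \ref{lem:lip} gives
\begin{equation}\label{eq:crude}
C^{-J}Z_n\le Z_\ell\le C^JZ_n.
\end{equation}
For any constant $C$, the sum $\sum_\ell c_\ell C^J$ is the coefficient of $t^n$ in $(1-t)^{-C/2}$, which is $n^{O(1)}$. Applying this to $2C$ shows that the terms with $J>m$ have negligible sum. By \eqref{eq:cycle}, $Z_n/2n\le M_n\le n^{O(1)}Z_n$. From now on we assume $J\le m$. Then $c_\ell Z_\ell\ge e^{-o(n)}M_n$, so Lemma \ref{lem:lln} holds under each $P_\ell$, uniformly in $\ell$.

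Let $N^*=N_m$ be the number of crossings of length at most $m$, and define $P_\ell^*$ with $N^*$ in place of $N$. By Lemma \ref{lem:lip}, both $P_\ell$ and $P^*_\ell$ have \emph{finite energy}: given the letters outside a set $S$, each admissible way of filling $S$ has conditional probability at least $c^{|S|}$.

\begin{lemma}\label{lem:constraints}
For a law with finite energy there is $\vartheta<1$, depending only on $c$, with the following property. Suppose that, for each $p\in S$, the letter $\alpha_p$ is required to equal a given letter, or the letter at a given other position, or its inverse. Given the letters outside $S$, all the requirements hold with probability at most $\vartheta^{|S|}$.
\end{lemma}

\begin{proof}
Join each $p$ to the position it refers to. No subgraph has more edges than vertices, so the graph is $3$-colorable, and $S$ contains an independent set $S'$ with $|S'|\ge|S|/3$. Condition on the letters outside $S'$. This fixes the required values on $S'$. Each is taken with probability at most $1-c$, whatever the other letters are.
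\end{proof}

Put $h_0=\lceil\sqrt{\log n}\rceil$.

\begin{lemma}\label{lem:typical}
Under $P_\ell$ and under $P_\ell^*$, except with negligible probability:
\begin{enumerate}
\item[(a)] $N=N^*$;
\item[(b)] $n_u\le3n\vartheta^{|u|}$ whenever $|u|\le h_0$.
\end{enumerate}
Under $P_n$, except with negligible probability:
\begin{enumerate}
\item[(c)] no block of length $m$ occurs twice;
\item[(d)] $n_a\ge n/m^2$ for each letter $a$, and $n_{aub}\ge n_u/m^2$ for each string $aub$ with $1\le|u|\le m$ and $n_u\ge m^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) follows from Lemma \ref{lem:constraints} and a union bound over $2n^2$ alignments. For (a), the Fine--Wilf theorem shows that a crossing longer than $m$ involves a piece of length at least $m/2$. At least $m/3$ distinct positions are then tied to other positions, and the same bound applies.

For (b), ignore the pieces shorter than $m$, which contain at most $m^2$ positions. Color the remaining cyclic intervals of length $|u|$ with $2|u|$ colors, so that intervals of one color are disjoint. By Lemma \ref{lem:constraints}, the number of intervals of one color that spell $u$ or $\bar u$ is dominated by a binomial variable with success probability at most $2\vartheta^{|u|}$. This exceeds its mean by $n^{2/3}$ with negligible probability. Since $\vartheta^{-h_0}$ and the number of strings $u$ are both $n^{o(1)}$, part (b) follows.

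For (d), give each interval of length $|u|$ two \emph{flanks}, consisting of the two positions before it and the two after it. Use $3m$ colors so that flanked intervals of one color are disjoint. Fix a color and condition on all letters outside its flanks. An interval of this color that carries the block $u$ extends to $aub$ with probability at least $c$, whatever the other flanks contain. If there are at least $m^3/3$ such intervals, then a fraction $c/2$ of them extend, except with probability $e^{-c'm^3}$. Some color carries at least $n_u/3m$ of the occurrences, and there are only $e^{O(m)}$ strings to consider. The bound for single letters is proved in the same way.
\end{proof}

Part (c) shows that proper powers have negligible probability.

\subsection{Proof of Proposition \ref{prop:compare}}
Lemmas \ref{lem:lln} and \ref{lem:typical}(b) give $\mu_\tau(w)\le3\vartheta^{|w|}$. So the function
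\[
\varphi_\tau(a_1a_2\cdots)=\tau\sum_{h\ge2}\ \sum_{w\text{ linked to }a_1\cdots a_h}\mu_\tau(w)
\]
on infinite strings satisfies \eqref{eq:holder}, and is continuous in $\tau$ for the supremum norm. With $\zeta_l$ as in \eqref{eq:periodic}, define the positive continuous function
\begin{equation}\label{eq:zeta}
\zeta(\tau)=\exp\sum_{l\ge1}\frac{\zeta_l(\varphi_\tau)-1}{2l}.
\end{equation}

Fix $\ell$ with $J\le m$. We compare $Z_\ell[f]$ with $Z_n[f]$ by erasing the letters near the junctions, as is done for a single junction in \cite[\S4.4]{CL}. By Lemma \ref{lem:typical}(a), we may replace $N$ by $N^*$ in both sums, at the cost of negligible multiples of $Z_\ell$ and $Z_n$.

Call a piece \emph{short} if its length is at most $2m$. Erase the short pieces and the last m letters of every other piece, at most $2m^2$ letters in all. What remains is a list $\omega=(u_1,\dots,u_{J'})$ of strings longer than $m$. It can be filled in to a configuration of type $\ell$ or of type $(n)$.

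Fix a small $\varepsilon'>0$. Call $\omega$ \emph{good} if it has a filling $\gamma_0$, of either type, that satisfies Lemma \ref{lem:typical}(b) and has $|n_w/n-\mu_\tau(w)|\le\varepsilon'$ for $|w|\le1/\varepsilon'$. Bad lists have negligible probability under both types. For a good list put
\[
\varphi(a_1a_2\cdots)=\frac\tau n\sum_{h=2}^{h_0}\ \sum_{w\text{ linked to }a_1\cdots a_h}n_w(\gamma_0).
\]
This satisfies \eqref{eq:holder} with uniform constants. It is uniformly close to $\varphi_\tau$ when $\varepsilon'$ is small and $n$ is large.

Let $\gamma$ be any filling of $\omega$, of either type. For each $h\le m$ we have $\sum_{|w|=h}|n_w(\gamma)-n_w(\gamma_0)|\le4m^3$. Expand the quadratic form $N^*$ about $\gamma_0$. The second order terms are $O(m^7)$, and the linear terms with $h>h_0$ are $O(m^4n\vartheta^{h_0})=o(n)$. Hence
\begin{equation}\label{eq:linear}
\frac{\tau N^*(\gamma)}n=K(\omega)+\sum_{p=1}^n\varphi(\gamma\text{ read from position }p)+o(1),
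\end{equation}
with the same constant $K(\omega)$ for both types. Also $|N^*(\gamma)-N^*(\gamma_0)|\le16nm^2=o(W)$. So the factor $f((N^*-k)/W)$ is the same for all fillings, up to $1+o(1)$.

Now sum the exponential of the middle term of \eqref{eq:linear} over the fillings of one type. Since $\varphi$ depends on only $h_0\le m$ letters, the sum factors. Let $\mathbf u_i$ be an infinite string beginning with $u_i$. If $u_i$ is followed by $d\ge m$ erased letters and then by $u_{i'}$, its factor is $L_\varphi^{|u_i|+d}1_{[u_i]}(\mathbf u_{i'})$, in the notation of the Appendix. Here $i'=i$ for type $\ell$, and $i'=i+1$ (cyclically) for type $(n)$. By \eqref{eq:rpf}, the sum for type $(n)$ is
\[
(1+o(1))\,e^{n\mathfrak p}\prod_i\nu[u_i]\,\mathfrak h(\mathbf u_i).
\]
The sum for type $\ell$ is the same expression, multiplied by $\zeta_{\ell_j}(\varphi)$ for each short piece. By \eqref{eq:periodic} we may include these factors for the long pieces too.

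Let $\varepsilon>0$. We have $|\log\zeta_l(\varphi)-\log\zeta_l(\varphi_\tau)|\le2l\|\varphi-\varphi_\tau\|_\infty$. Together with \eqref{eq:periodic}, this shows that for small $\varepsilon'$ and large $n$, every $\zeta_l(\varphi)$ lies between the two numbers
\[
\zeta_l^\pm=\zeta_l(\varphi_\tau)\exp\bigl(\pm\varepsilon\varrho^{l/2}\bigr).
\]
Summing over $\omega$, we find that $Z_\ell[f]$ lies between the two numbers $(1+o(1))Z_n[f]\prod_j\zeta^\pm_{\ell_j}$, up to a negligible multiple of $C^JZ_n$. This holds uniformly in $\ell$.

Multiply by $c_\ell$ and sum, using \eqref{eq:cycle} and the remarks after \eqref{eq:crude}. The sum $\sum_\ell c_\ell\prod_j\zeta^\pm_{\ell_j}$ is the coefficient of $t^n$ in
\[
(1-t)^{-1/2}\exp\sum_{l\ge1}\frac{\zeta_l^\pm-1}{2l}\,t^l .
\]
The second factor is analytic in a disk of radius greater than $1$. So the coefficient is $(1+o(1))(\pi n)^{-1/2}\zeta(\tau)e^{O(\varepsilon)}$. Let $\varepsilon\to0$. \qed

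\section{Characteristic Function Bounds}\label{sec:fourier}

This section proves Proposition \ref{prop:fourier}.

\subsection{Windows}
Let $1\le H\le n^{1/10}$. Choose intervals of $m+4$ positions, called \emph{windows} $0,1,\dots,H$, evenly spaced around the cycle. Except with negligible probability, the letters outside the windows can be completed to a joinable string $\alpha^\circ$ satisfying (c) and (d) of Lemma \ref{lem:typical}. Condition on such letters, and let $X_0,\dots,X_H$ be the contents of the windows.

Whatever the contents, no block of length $6m$ occurs twice: two such occurrences would contain aligned blocks of length $m$ that both avoid the windows. So the word is primitive, and all crossings have length at most $7m$. Sorting the crossings by the windows they meet, we get
\[
N=\text{const}+\sum_iN_i(X_i)+R,\qquad R=\sum_{i<j}N_{ij}(X_i,X_j),\qquad 0\le N_{ij}\le m^4.
\]
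In this section subscripts on $N$ refer to windows. Let $\tilde E$ denote expectation for independent contents, with $X_i$ weighted by $e^{\tau N_i/n}$. Each of these laws has finite energy, by Lemma \ref{lem:lip}. The true conditional law has density $e^{\tau R/n}/\tilde Ee^{\tau R/n}$, and the denominator is $1+o(1)$.

We shall use the following consequence of Taylor's formula.
\begin{quote}
$(*)$ Let $z\in\mathbb C$ satisfy $|z|H^2m^4\le n^{-1/200}$, and fix $K$. Up to an error $O(n^{-K/200})$, the function $e^{zR}$ is a linear combination of functions $\Psi$ with $|\Psi|\le1$, each depending on at most $2K$ windows. The moduli of the coefficients sum to at most $e$.
\end{quote}

\subsection{Second differences}
Let $w$ be a possible content of window $i$, and let $1\le d\le m$. Let $u=u_d(w)$ be the string in places $3,\dots,d+2$ of $w$. Define $w^{11},w^{12},w^{21},w^{22}$ by changing the two flanks of $u$, as follows. The first index is $1$ or $2$ according as the letter before $u$ is made the leftmost or the rightmost possible. The second index does the same for the letter after $u$. The outer letter of each flank is chosen, by a fixed rule, so as not to cancel with its neighbors. For a function $f$ of the content, put
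\[
\Delta_df(w)=f(w^{11})-f(w^{12})-f(w^{21})+f(w^{22}).
\]
For real $f$ we claim that
\begin{equation}\label{eq:gap}
1-|\tilde Ee^{if(X_i)}|\ge c\,\tilde E\sin^2\bigl(\tfrac12\Delta_df(X_i)\bigr).
\end{equation}
Indeed, the left side is $\frac12\tilde E|e^{if}-z|^2$ for some $z$ of modulus $1$, and $|e^{i\Delta_df(w)}-1|$ is at most the sum of the four numbers $|e^{if(w^{jj'})}-z|$. Each map $w\mapsto w^{jj'}$ is at most $g^4$ to one and changes probabilities by a bounded factor. This proves \eqref{eq:gap}.

Call an occurrence of $u$ \emph{central} if neither the letter before it nor the letter after it is leftmost or rightmost. Such letters exist, since $g-1\ge3$.

\begin{lemma}\label{lem:box}
Regard $N$ as a function of the content of window $i$. Then $\Delta_dN(w)=-2B+E$, where $E=O(m^3)$ does not depend on the other windows, and $B$ counts certain of the occurrences of the block $u_d(w)$ at distance more than $8m$ from window $i$. Given $w$ and $d$, whether such an occurrence is counted depends only on the letters within distance $7m$ of it. Central ones are always counted.
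\end{lemma}

\begin{proof}
Write $N$ as a sum of crossing indicators over aligned pairs of intervals of length at most $7m$. Only pairs whose union meets both flanks contribute to $\Delta_dN$.

Consider the pairs in which one interval meets both flanks, and its substring $u$ is aligned with a given occurrence $u'$ at distance more than $8m$ from the window. Orient $u'$ to agree with $u$ and follow both strands backward until they separate. Let $s_j=1$ if the strand of $u'$ comes from the left when the first flank is in state $j$, and $s_j=0$ otherwise. Define $t_{j'}$ likewise, going forward. The indicators of these pairs sum to $s_j+t_{j'}-2s_jt_{j'}$. The second difference of this is $-2(s_2-s_1)(t_2-t_1)$. Here $s_1\le s_2$ and $t_1\le t_2$, and both inequalities are strict if $u'$ is central.

All other contributing pairs lie within distance $20m$ of the window. They make up $E$.
\end{proof}

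\subsection{Frequencies near $0$ and $\pi$}
Suppose that $\theta\equiv\theta'$ or $\theta\equiv\pi+\theta'$ modulo $2\pi$, with $|\theta'|\le n^{-1/100}$. Take $H=\lfloor n^{1/1000}\rfloor$, so that $(*)$ applies with $z=\tau/n+i\theta'$. In the second case, expand $(-1)^N$ by Lemma \ref{lem:parity}. Each term of that expansion is a product of signs, one for each window. So we must bound expectations
\[
\tilde E\,\Psi\prod_je^{if_j(X_j)},
\]
where $f_j=\theta'N_j$, plus $0$ or $\pi$ according to the sign in the second case. At least $H-2K$ factors are independent of $\Psi$ and of each other. It therefore suffices to show that $1-|\tilde Ee^{if_j}|\ge m^{-C}$ for each $j$.

Suppose first that $|\theta'|\ge1/W$. The signs are products of nearest-neighbor factors, so they do not affect $\Delta_df_j$ modulo $2\pi$. Given a content $w$, let $d$ be least such that $u=u_d(w)$ has $n_u(\alpha^\circ)\le1/|\theta'|$. By (c), such a $d\le m$ exists. By (d), $n_u(\alpha^\circ)\ge m^{-2}\min(n,1/|\theta'|)$. By (d) again, at least $m^{-4}\min(n,1/|\theta'|)$ of these occurrences are central. Changing the contents of the windows alters these counts by $O(Hm)$, and $\Delta_dN_j=\Delta_dN+O(Hm^4)$. Both errors are $o(m^{-4}n^{1/100})$. So Lemma \ref{lem:box} gives
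\[
\tfrac12m^{-7}\le\tfrac12m^{-4}\min(n|\theta'|,1)\le\tfrac12|\theta'\Delta_dN_j(w)|\le1+o(1).
\]
Summing \eqref{eq:gap} over $d\le m$ yields $1-|\tilde Ee^{if_j}|\ge cm^{-15}$.

If $|\theta'|<1/W$, we are in the second case. By changing its first five letters, any content can be turned into each of two contents which differ only in having $ab\bar a$ or $a\bar b\bar a$ in places $2,3,4$. By Lemmas \ref{lem:lip} and \ref{lem:parity}, the two values of $f_j$ differ by $\pi+o(1)$ modulo $2\pi$. The argument for \eqref{eq:gap} gives $1-|\tilde Ee^{if_j}|\ge c$.

\subsection{The remaining frequencies}
Now suppose that $\theta$ is at distance at least $n^{-1/100}$ from $\pi\Z$. Take $H=\lfloor n^{1/10}\rfloor$ and apply $(*)$ with $z=\tau/n$. We must show that $\tilde E\Psi e^{i\theta N}$ is negligible. We use the decoupling device familiar from Weyl sums and from \cite{CTV}.

Condition on those windows $j\ge1$ on which $\Psi$ depends. Let $X_0'$ be an independent copy of $X_0$. The Cauchy--Schwarz inequality in the remaining windows $j\ge1$ gives
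\begin{equation}\label{eq:decouple}
|\tilde E\Psi e^{i\theta N}|^2\le\tilde E_{X_0,X_0'}\prod_j\bigl|\tilde E_{X_j}e^{i\theta Y_j}\bigr|,\qquad Y_j=N_{0j}(X_0,X_j)-N_{0j}(X_0',X_j).
\end{equation}

Let $d=\lfloor\varepsilon\log n\rfloor$. By finite energy we can fix $\varepsilon>0$ so small that $u_d(X_j)$ equals any given string of length $d$ with probability at least $n^{-1/100}$. Call a string $u$ of length $d$ a \emph{marker} if, within distance $8m$ of window $0$, its block occurs exactly once when the content is $X_0$, this occurrence is central, and it does not occur when the content is $X_0'$.

A marker exists except with negligible probability. To see this, fix $X_0'$ and choose at least $\log^2n$ disjoint flanked intervals of length $d$ in window $0$. By finite energy, at least $c\log^2n$ of them are central, except with probability $e^{-c\log^2n}$. By Lemma \ref{lem:constraints}, the probability that $\lceil\log n\rceil$ of them carry a block with a forbidden further occurrence is at most $(Cm^2\vartheta^d)^{\lceil\log n\rceil}$. Both bounds are negligible.

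Let $u$ be a marker and suppose $u_d(w)=u$. For window $j$, the count $B$ of Lemma \ref{lem:box} is larger by exactly $1$ for $X_0$ than for $X_0'$, while $E$ is the same. Hence $\Delta_dY_j(w)=-2$. By \eqref{eq:gap}, each factor in \eqref{eq:decouple} is at most
\[
1-cn^{-1/100}\sin^2\theta\le1-cn^{-3/100}.
\]
There are at least $H-2K$ factors, so the product is negligible. This proves Proposition \ref{prop:fourier}, and with it the Main Theorem. \qed

\section{Mean, Variance and Tail Calculations}\label{sec:moments}

With $\xi=\cosh\delta$, we have $\tau=2r\log(\cosh r\delta/\cosh(r-1)\delta)$ and $U_{2r-2}(\xi)=\sinh(2r-1)\delta/\sinh\delta$. Put $p=r(r-1)$ and $w=\tau/(r(2r-1))$. The Taylor series of $\log\cosh y$ and $\log(\sinh y/y)$ give
\begin{align*}
w&=\delta^2-\frac{2p+1}6\delta^4+\frac{2(3p^2+4p+1)}{45}\delta^6+\cdots,\\
\log\frac{U_{2r-2}(\xi)}{2r-1}&=\frac{2p}3\Bigl(\delta^2-\frac{2p+1}{15}\delta^4+\frac{2(16p^2+12p+3)}{945}\delta^6+\cdots\Bigr)\\
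&=\frac{2p}3\Bigl(w+\frac{2p+1}{10}w^2+\frac{64p^2-36p-9}{1890}w^3+\cdots\Bigr).
\end{align*}
By \eqref{eq:Lambda},
\[
\Lambda'(0)=\frac{r-1}{3(2r-1)},\qquad
\Lambda''(0)=\frac{2p(2p+1)}{45r^2(2r-1)^2},\qquad
\Lambda'''(0)=\frac{p(64p^2-36p-9)}{1890\,r^3(2r-1)^3}.
\]
On substituting $r=1-\chi$, the first two become the constants $\kappa$ and $\sigma^2$ of \eqref{eq:CL}, which were found in \cite{CL} by a different method. The third is positive because $p\ge2$.

\begin{proof}[Proof of Main Theorem$^*$]
The non-backtracking matrix on the letters has eigenvalues $2r-1$ (simple) and $\pm1$. So $|\mathcal J_n|\sim(2r-1)^n$ and $|\mathcal F_n|\sim(2r-1)^n/n$. The Main Theorem thus reads
\[
P\{N_n=k\}\sim D(k/n^2)\,n^{-3/2}e^{-nI(k/n^2)}.
\]
Propositions \ref{prop:multi} and \ref{prop:compare}, with $\tau=0$ and $f=1$, give $\zeta(0)=\sqrt\pi\,b(0)$. Hence $D(\kappa)=(2\pi\sigma^2)^{-1/2}$. At $\kappa$ we have $I=I'=0$, $I''=\sigma^{-2}$ and $I'''=-\Lambda'''(0)/\sigma^6$. This proves (b).

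For (a), let $x>\kappa$, so that $\tau=I'(x)>0$. Sum the displayed formula over $xn^2\le k\le(x+\varepsilon)n^2$. As $I$ is convex, dominated convergence shows that the sum is asymptotic to $n/\tau$ times its first term. Larger $k$ contribute at most $Cn(2r-1)^{-n}Z_ne^{-\tau(x+\varepsilon)n}$, which is exponentially smaller. The lower tail is treated in the same way.
\end{proof}

\appendix
\section{Background: Inversions and Transfer Operators}

Write $[j]=1+q+\dots+q^{j-1}$ and $[j]!=[1]\cdots[j]$. MacMahon's formula \cite[\S1.7]{Sta} says that the sum of $q^{\inv}$ over words with $j_b$ copies of each symbol $b$ is $[\sum j_b]!/\prod[j_b]!$. For a table $t$ of nonnegative integers, with row sums $t_{a\bullet}$, column sums $t_{\bullet b}$ and total $j$, put
\[
\inv t=\sum_{a<a',\ b>b'}t_{ab}\,t_{a'b'}.
\]
Cut $\{1,\dots,j\}$ into consecutive row intervals of sizes $t_{a\bullet}$, and also into consecutive column intervals of sizes $t_{\bullet b}$. A permutation \emph{has table $t$} if it sends $t_{ab}$ points of row interval $a$ into column interval $b$. A permutation is determined by its word of column labels and by its relative order within each column. Applying MacMahon's formula to each row and each column gives
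\begin{equation}\label{eq:coset}
\sum_{\pi\text{ has table }t}q^{\inv\pi}=q^{\inv t}\,\frac{\prod_a[t_{a\bullet}]!\prod_b[t_{\bullet b}]!}{\prod_{a,b}[t_{ab}]!}.
\end{equation}
Summing over all tables with the given margins, we get
\begin{equation}\label{eq:table}
\sum_t\frac{q^{\inv t}}{\prod_{a,b}[t_{ab}]!}=\frac{[j]!}{\prod_a[t_{a\bullet}]!\prod_b[t_{\bullet b}]!}.
\end{equation}

The infinite strings form a mixing subshift of finite type. Let $\varphi$ be a real function on it such that
\begin{equation}\label{eq:holder}
|\varphi|\le C,\qquad|\varphi(\mathbf a)-\varphi(\mathbf b)|\le C\vartheta^h\quad\text{if $\mathbf a,\mathbf b$ have the same first $h$ letters.}
\end{equation}
Its transfer operator is $L_\varphi f(\mathbf a)=\sum_be^{\varphi(b\mathbf a)}f(b\mathbf a)$, the sum being over letters $b$ with $b\mathbf a$ reduced. Let $[u]$ be the set of infinite strings beginning with $u$. The Ruelle--Perron--Frobenius theorem provides the pressure $\mathfrak p$, a probability measure $\nu$, and a positive H\"older function $\mathfrak h$ with $\int\mathfrak h\,d\nu=1$, such that
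\begin{equation}\label{eq:rpf}
L_\varphi^{|u|+d}1_{[u]}(\mathbf a)=e^{(|u|+d)\mathfrak p}\,\nu[u]\,\mathfrak h(\mathbf a)\bigl(1+O(\varrho^d)\bigr).
\end{equation}
See \cite[Theorem 1.7 and the proof of Proposition 1.14]{Bow}. The proof there gives $\varrho<1$ and an implied constant depending only on $g$, $C$ and $\vartheta$. The pressure is $1$-Lipschitz in $\varphi$ for the supremum norm.

Sum \eqref{eq:rpf} over strings $u$ of length $\lfloor l/2\rfloor$, with $d=l-|u|$ and $\mathbf a\in[u]$. After increasing $\varrho<1$, this gives
\begin{equation}\label{eq:periodic}
\zeta_l(\varphi):=e^{-l\mathfrak p}\sum_{\alpha\in\mathcal J_l}\exp\sum_{p=1}^l\varphi(\alpha\text{ read periodically from }p)=1+O(\varrho^l).
\end{equation}

\end{document}
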